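\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\independent}{\mathrel{\perp\mkern-10mu\perp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cond}{\,|\,}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bw}{\boldsymbol{w}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Short Proof of the Hardness of Conditional Independence Testing\\ with Gaussian Functional Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
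We consider testing whether $X$ and $Y$ are conditionally independent given $Z$ when the three variables are jointly Gaussian elements of Hilbert spaces and $Z$ is infinite-dimensional. Lundborg, Shah and Peters showed that if $Y$ is finite-dimensional, no test has power above its size, even when the law of $Z$ is known. We give a short, self-contained proof of their theorem. It replaces the noise in $(X,Y)$ by random linear functionals of $Z$, and the law of large numbers shows that a finite sample cannot reveal the replacement. No likelihood ratio is computed and no reduction to finite dimensions is made. The same proof applies when $X$ and $Y$ are both infinite-dimensional, a case those authors left open. We also determine exactly what fraction of the noise the null distributions can be required to retain.
\end{abstract}

\section{Introduction}
Brain signals, spectra and temperature records are commonly modelled as random functions \cite{RS}. Selecting among such variables, or learning a graphical model for them, leads to hypotheses of the form $X \independent Y \cond Z$, which say that $X$ is of no help in predicting $Y$ once $Z$ is known. A basic instance is the functional linear model
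\begin{equation}\label{eq:flm}
Y = \int_0^1 \beta_X(t)X(t)\,dt + \int_0^1 \beta_Z(t)Z(t)\,dt + e,
\end{equation}
with noise $e$ independent of $(X,Z)$, in which one wishes to test $\beta_X=0$.

For Euclidean variables with a joint density, Shah and Peters \cite{SP} proved that a test of conditional independence cannot have power above its size. Smoothness assumptions make the problem testable again \cite{NBW}, and in finite dimensions so does Gaussianity, provided the sample is large enough. Further impossibility results have recently been obtained for finite-precision tests \cite{BSGM} and for tests with only pointwise asymptotic level \cite{Suth}.

Lundborg, Shah and Peters \cite[Theorem~1]{LSP} showed that Gaussianity does not help when $Z$ is infinite-dimensional. Their proof, which is the only one we know of, has three stages. For scalar $X$ and $Y$ and finite-dimensional $Z$, they compute the $\chi^2$-divergence between an alternative and a mixture of null distributions indexed by sign vectors, by evaluating block determinants. They then pass to vectors $X$ and $Y$ through canonical correlations. Finally, two reductions based on the Gaussian conditioning formula in Hilbert space lead to functional variables. In this paper we prove the theorem directly in the Hilbert space.

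Our argument builds on earlier ideas. Concealing the dependence between $X$ and $Y$ inside $Z$ is the idea behind \cite{SP}. Averaging over null distributions is the elementary half of Kraft's criterion \cite{Kraft}, and \cite{LSP} already spread a random coefficient over many coordinates of $Z$. It is also well known in high-dimensional regression that a dense random signal resembles noise: see \cite{ITV} on detection with unknown variance, \cite{BFZ} for related results on testing a single coefficient, and especially \cite[Proposition~2]{KV}, which is the closest precedent for our Lemma~\ref{lem:noise}. What we add is to replace \emph{all} of the noise in this way, one principal component at a time, which makes conditional independence automatic. A fixed tail appended to each coefficient sequence then keeps the covariance operator injective.

\subsection{Main contributions and organisation of the paper}

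\subsubsection*{The hardness theorem has a short proof, valid in all dimensions of $X$ and $Y$.}
In Section~\ref{sec:hardness} we state the theorem and describe the argument. The complete proof is in Appendix~\ref{app:main}; it uses only the textbook facts listed in Section~\ref{sec:prelim}. As it places no restriction on the dimensions of $X$ and $Y$, it answers the question raised at the end of \cite[Section~6]{LSP}.

\subsubsection*{There is a sharp limit on the noise that the null distributions can retain.}
In Section~\ref{sec:noise} we show that hardness persists when the null distributions must keep a fraction $\kappa$ of the conditional covariances of $X$ and of $Y$ if and only if $\kappa \le 1-\rho$, where $\rho$ is the maximal partial correlation of the alternative. We deduce that hardness also holds within the model \eqref{eq:flm}. These supplementary results are proved in Appendix~\ref{app:noise} and play no part in the proof of the main theorem.

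\subsection{Preliminaries and notation}\label{sec:prelim}
Let $\cH_X$, $\cH_Y$ and $\cH_Z$ be separable real Hilbert spaces, let $\cH$ be their direct sum, and write $V=(X,Y,Z)$. A test is a Borel function $\psi_n:\cH^n\to[0,1]$, and $\E_P\psi_n$ is its rejection probability on $n$ independent observations from $P$. The covariance operator of $V$ is injective if and only if $\Var\langle V,h\rangle>0$ for all $h\neq0$. We write $\dTV$ for the total variation distance between two laws, or between the laws of two random elements. We use three standard facts.

\begin{enumerate}[(F1)]
\item \emph{Gaussian regression.} If $V$ and $Z$ are jointly Gaussian, then $\E(V\cond Z)$ and $V-\E(V\cond Z)$ are Gaussian, and the latter is independent of $Z$. Indeed, project $\langle V,h\rangle$ in $L^2$ onto the closed span of the constants and the variables $\langle Z,g\rangle$. The remainder is uncorrelated with $Z$, hence independent of it, and so the projection is $\langle\E(V\cond Z),h\rangle$.

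\item \emph{Karhunen--Lo\`eve expansion} \cite[Chapter~7]{HE}. A Gaussian element $G$ of $\cH$ satisfies $G=\E G+\sum_l\gamma_lc_l$ almost surely. Here the $c_l$ are non-zero orthogonal eigenvectors of $\Cov(G)$ with $\sum_l\|c_l\|^2<\infty$, their number is the rank of $\Cov(G)$, and the variables $\gamma_l=\langle G-\E G,c_l\rangle/\|c_l\|^2$ are independent $\mathcal N(0,1)$.

\item \emph{Total variation.} Expectations of a $[0,1]$-valued function under two laws differ by at most their distance. For countable products of laws on Polish spaces,
$\dTV(\bigotimes_j\mu_j,\bigotimes_j\nu_j)\le\sum_j\dTV(\mu_j,\nu_j)$, as is seen by coupling each pair of factors optimally and independently.
\end{enumerate}

\section{Hardness of Gaussian conditional independence testing}\label{sec:hardness}
From now on $\cH_Z$ is infinite-dimensional. Following \cite{LSP}, let $\cP$ be the set of Gaussian laws on $\cH$ with injective covariance operator. Let $\cP_0$ consist of those under which $X\independent Y\cond Z$, and put $\mathcal Q:=\cP\setminus\cP_0$. For $Q\in\mathcal Q$, let $\cP_0^Q$ be the set of $P\in\cP_0$ that give $Z$ the same law as $Q$ does.

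\begin{theorem}\label{thm:main}
For every $Q\in\mathcal Q$, every $n\in\N$ and every test $\psi_n$,
\[
\E_Q\psi_n\le\sup_{P\in\cP_0^Q}\E_P\psi_n.
\]
\end{theorem}

Theorem~1 of \cite{LSP} is the case where $\cH_Y=\R^{d_Y}$ and $\psi_n$ takes values in $\{0,1\}$.

The reason for the result is as follows. Under $Q$, the triple $V$ is a function of $Z$ plus noise, and the noise is driven by independent standard Gaussian variables $\omega_1,\omega_2,\ldots$. The variable $Z$ also contains infinitely many independent standard Gaussian variables, which we divide into infinitely many infinite blocks. We replace $\omega_j$ by a linear combination of the $j$th block. Now $X$ and $Y$ are functions of $Z$, so they are conditionally independent. If the combination has a large number of independent Gaussian coefficients, then given the observed values of $Z$, its $n$ sample values form a Gaussian vector whose covariance is an empirical Gram matrix. This matrix is close to the identity, so the test cannot detect the change.

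Null distributions without noise may appear extreme, but the theorem cannot be proved without them. To see this, let $(e_k)$ be an orthonormal basis of an infinite-dimensional $\cH_X$, let $\gamma_1,\gamma_2,\ldots$ be independent $\mathcal N(0,1)$ variables independent of $Z$, and set
\begin{equation}\label{eq:example}
X=\sum_{k}\frac{\gamma_k}{k}\,e_k,\qquad Y=\sum_k\frac{\gamma_k}{k}=\sum_k\langle X,e_k\rangle .
\end{equation}
The variance of $\langle X,g\rangle+cY$ is $\sum_kk^{-2}(\langle g,e_k\rangle+c)^2$, which vanishes only if $c=0$ and $g=0$. So if $\Cov(Z)$ is injective, \eqref{eq:example} defines a member of $\mathcal Q$. The test that rejects when $Y=\sum_k\langle X,e_k\rangle$ has power one against it, yet almost surely accepts under every null distribution with $\Var(Y\cond Z)>0$.

The example also shows that injectivity does not make Gaussian regression functions continuous; in general they are only measurable linear maps \cite{Lus}. The reductions in the supplement of \cite{LSP} handle them as bounded operators. Our proof does not need this property.

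\section{Null distributions with prescribed noise}\label{sec:noise}
For less singular alternatives than \eqref{eq:example}, the null distributions may be taken to be noisy. Fix $Q\in\mathcal Q$. Let $\varepsilon:=X-\E_Q(X\cond Z)$ and $\xi:=Y-\E_Q(Y\cond Z)$, and let $C_X$ and $C_Y$ be their covariance operators under $Q$. The maximal partial correlation is
\[
\rho:=\sup\big\{\Cov_Q(\langle\varepsilon,g\rangle,\langle\xi,h\rangle)\,:\,\Var_Q\langle\varepsilon,g\rangle\le1,\ \Var_Q\langle\xi,h\rangle\le1\big\}\in[0,1].
\]
For $\kappa\in[0,1]$ define
\[
\cP_0^{Q,\kappa}:=\{P\in\cP_0^Q:\ \Cov_P(X\cond Z)=\kappa C_X,\ \Cov_P(Y\cond Z)=\kappa C_Y\}.
\]

\begin{theorem}\label{thm:noise}
Let $Q\in\mathcal Q$ and $\kappa\in[0,1]$.
\begin{enumerate}[(i)]
\item If $\kappa\le1-\rho$, then $\E_Q\psi_n\le\sup_{P\in\cP_0^{Q,\kappa}}\E_P\psi_n$ for every $n$ and every test $\psi_n$.
\item If $\kappa>1-\rho$, there are tests $\psi_n$ with $\E_Q\psi_n\to1$ and $\sup_{P\in\cP_0^{Q,\kappa}}\E_P\psi_n\to0$.
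\end{enumerate}
\end{theorem}

The next result applies in particular to every $Q\in\mathcal Q$ satisfying \eqref{eq:flm} with $\Var(e)>0$. It shows that the null distributions can then be taken from the same model, with an intercept, $\beta_X=0$, a square-integrable $\beta_Z$ and a positive noise variance.

\begin{corollary}\label{cor:flm}
Let $\cH_Y=\R^{d_Y}$ and let $Q\in\mathcal Q$ have $\Cov_Q(Y\cond X,Z)$ positive definite. Then $\rho<1$, and the supremum in Theorem~\ref{thm:main} may be restricted to those $P\in\cP_0^{Q,1-\rho}$ under which
\[
Y=\mu+BZ+e,
\]
where $\mu\in\R^{d_Y}$, $B:\cH_Z\to\R^{d_Y}$ is a bounded operator, and $e$ is independent of $(X,Z)$ with positive definite covariance.
\end{corollary}

\section{Conclusion}
An infinite-dimensional Gaussian conditioning variable can imitate any Gaussian noise in a finite sample. This one fact accounts for the hardness theorem of \cite{LSP} and for its extension to functional $X$ and $Y$.

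Our argument is qualitative, whereas the calculation in \cite{LSP} also yields an explicit bound on the power when $Z$ has finite dimension. The imitation uses ever more principal components of $Z$ as $n$ grows. It would be interesting to know how the threshold $1-\rho$ of Theorem~\ref{thm:noise} changes when the regression coefficients are confined to a smoothness class that grows with $n$.

\appendix
\section*{Supplementary material}
Appendix~\ref{app:main} contains the whole proof of Theorem~\ref{thm:main}, and Appendix~\ref{app:noise} the proofs for Section~\ref{sec:noise}. Bold symbols denote vectors in $\R^n$, with one coordinate per observation, or families of such vectors.

\section{Proof of the hardness result}\label{app:main}

\subsection{An auxiliary lemma}

\begin{lemma}\label{lem:noise}
Let $\bomega,\bzeta_1,\bzeta_2,\ldots$ be independent $\mathcal N(0,I_n)$ vectors, write $\bzeta=(\bzeta_k)_{k\in\N}$, and let $\delta>0$. There is a random sequence $\theta$, independent of $\bzeta$ and with values in $\ell^2\setminus\ell^1$, such that $\E\|\theta\|_2^2\le2$ and
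\[
\dTV\Big(\big(\bzeta,\textstyle\sum_k\theta_k\bzeta_k\big),\ (\bzeta,\bomega)\Big)\le\delta .
\]
\end{lemma}

\begin{proof}
For $K\in\N$, let $\theta_1,\ldots,\theta_K$ be independent $\mathcal N(0,1/K)$ variables, and let $\theta_k=1/k$ for $k>K$. Then $\theta\in\ell^2\setminus\ell^1$ and $\E\|\theta\|_2^2\le2$. Given $\bzeta$, the vector $\sum_k\theta_k\bzeta_k$ has law $\mathcal N(M_K,G_K)$, where
\[
M_K:=\sum_{k>K}\frac{\bzeta_k}{k},\qquad G_K:=\frac1K\sum_{k\le K}\bzeta_k\bzeta_k^\top .
\]
The distance in the statement is therefore at most $\E\,\dTV\big(\mathcal N(M_K,G_K),\mathcal N(0,I_n)\big)$. As $K\to\infty$, almost surely $M_K\to0$, being the tail of a convergent series, and $G_K\to I_n$ by the law of large numbers. Thus the Gaussian densities converge pointwise. By Scheff\'e's lemma and bounded convergence, the expectation tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:proof}

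\paragraph{Step 1: expanding the alternative.}
Let $V\sim Q$ have mean $m$, and put $U:=\E(V\cond Z)$ and $R:=V-U$. By (F1) these are independent Gaussian elements. The $\cH_Z$-component of $R$ is $0$ and that of $U$ is $Z$. In particular $\Cov(U)$ has infinite rank, because $\Cov(Z)$ is injective. Apply (F2) to both, indexing the terms for $U$ by $\N^2$, and padding the series for $R$ with zero vectors if it is finite. This gives
\begin{equation}\label{eq:expansion}
V=\Phi(\zeta,\omega):=\underbrace{m+\sum_{j,k}\zeta_{jk}a_{jk}}_{U}+\underbrace{\sum_j\omega_jb_j}_{R}.
\end{equation}
Here the $\zeta_{jk}$ and $\omega_j$ are independent $\mathcal N(0,1)$ variables, and each $\zeta_{jk}$ is a function of $Z$. Each of the families $(a_{jk})$ and $(b_j)$ is orthogonal with square-summable norms, and the $b_j$ have zero $\cH_Z$-component. Setting $\Phi=0$ wherever a series diverges makes $\Phi$ a Borel map.

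\paragraph{Step 2: constructing null distributions.}
Call an array $\theta=(\theta_{jk})$ \emph{admissible} if each row $\theta_j$ lies in $\ell^2\setminus\ell^1$ and $\sum_j\|\theta_j\|_2^2\|b_j\|^2<\infty$. For such $\theta$, let
\[
w_j:=\sum_k\theta_{jk}\zeta_{jk},\qquad V_\theta:=\Phi(\zeta,w)=U+\sum_jw_jb_j,
\]
and let $P_\theta$ be the law of $V_\theta$. The last series converges almost surely and in $L^2$, since $\E\sum_jw_j^2\|b_j\|^2<\infty$. We claim that $P_\theta\in\cP_0^Q$.

The $\cH_Z$-component of $V_\theta$ is $Z$. Its other two components are functions of $Z$, and hence are conditionally independent given $Z$. For $h\in\cH$,
\[
\langle V_\theta-m,h\rangle=\sum_{j,k}\zeta_{jk}\big(\langle a_{jk},h\rangle+\theta_{jk}\langle b_j,h\rangle\big),
\]
so $V_\theta$ is Gaussian. Suppose that this variable has variance zero, so that every bracket vanishes. The Cauchy--Schwarz and Bessel inequalities then give, for each $j$,
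\[
|\langle b_j,h\rangle|\sum_k|\theta_{jk}|=\sum_k|\langle a_{jk},h\rangle|\le\Big(\sum_k\|a_{jk}\|^2\Big)^{1/2}\|h\|<\infty .
\]
Since $\theta_j\notin\ell^1$, we get $\langle b_j,h\rangle=0$, and then $\langle a_{jk},h\rangle=0$ for all $k$. By \eqref{eq:expansion}, we have shown that
\begin{equation}\label{eq:kernel}
\Var\langle V_\theta,h\rangle=0\quad\Longrightarrow\quad\Var\langle V,h\rangle=0 .
\end{equation}
So $\Cov(V_\theta)$ is injective, which proves the claim.

\paragraph{Step 3: averaging.}
Fix $\delta>0$. Take $n$ independent copies of $(\zeta,\omega)$ and stack them into vectors $\bzeta_{jk},\bomega_j\in\R^n$. Draw the rows $\theta_j$ independently of one another and of $\bzeta$, with $\theta_j$ given by Lemma~\ref{lem:noise} for the tolerance $2^{-j}\delta$. Then $\theta$ is almost surely admissible, because $\E\sum_j\|\theta_j\|_2^2\|b_j\|^2\le2\sum_j\|b_j\|^2<\infty$.

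Put $\bw_j:=\sum_k\theta_{jk}\bzeta_{jk}$. The blocks $((\bzeta_{jk})_k,\bw_j)$ are independent over $j$, and so are the blocks $((\bzeta_{jk})_k,\bomega_j)$. By (F3),
\[
\dTV\big((\bzeta,\bw),(\bzeta,\bomega)\big)\le\sum_{j\ge1}2^{-j}\delta=\delta .
\]
Now apply $\Phi$ to each of the $n$ coordinates. This turns $(\bzeta,\bomega)$ into an i.i.d.\ sample from $Q$. Conditionally on $\theta$, it turns $(\bzeta,\bw)$ into an i.i.d.\ sample from $P_\theta$. Hence
\begin{equation}\label{eq:final}
\E_Q\psi_n\le\E\big(\E_{P_\theta}\psi_n\big)+\delta\le\sup_{\theta\text{ admissible}}\E_{P_\theta}\psi_n+\delta .
\end{equation}
As $\delta$ was arbitrary, Step 2 completes the proof. \qed

\section{Proofs of results in Section~\ref{sec:noise}}\label{app:noise}

\subsection{Proof of Theorem~\ref{thm:noise}}
(i) Let $U$ and $R=(\varepsilon,\xi,0)$ be as in Appendix~\ref{app:proof}. If $\langle\varepsilon,g\rangle$ and $\langle\xi,h\rangle$ have standard deviations $s$ and $t$, then
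\[
\Var\big(\langle\varepsilon,g\rangle+\langle\xi,h\rangle\big)\ge s^2+t^2-2\rho st\ge(1-\rho)(s^2+t^2)\ge\kappa(s^2+t^2).
\]
So the trace-class operator $\Cov(R)-\kappa(C_X\oplus C_Y\oplus0)$ is positive semidefinite. Let $R'$ be a centred Gaussian element with this covariance, and let $N=(N_X,N_Y,0)$ with $N_X\sim\mathcal N(0,\kappa C_X)$ and $N_Y\sim\mathcal N(0,\kappa C_Y)$. Take $Z$, $R'$, $N_X$ and $N_Y$ to be independent. With $V':=U+R'$, we have $V'+N\sim Q$.

The derivation of \eqref{eq:kernel} and \eqref{eq:final} used the injectivity of $\Cov(Z)$, but not that of $\Cov(V)$. We may therefore apply it to $V'$ and the test
\[
\psi_n'(v_1,\ldots,v_n):=\E\,\psi_n(v_1+N_1,\ldots,v_n+N_n),
\]
where the $N_i$ are independent copies of $N$. By \eqref{eq:final}, $\E_Q\psi_n$ is at most the supremum of $\E_P\psi_n$ over the laws $P$ of $V'_\theta+N$ with $\theta$ admissible.

Each such law is Gaussian with the required marginal for $Z$. Since $V'_\theta$ is a function of $Z$, the residuals given $Z$ are the independent elements $N_X$ and $N_Y$. Finally, if $\langle V'_\theta+N,h\rangle$ has variance zero, then so do $\langle N,h\rangle$ and $\langle V'_\theta,h\rangle$. By \eqref{eq:kernel} so does $\langle V'+N,h\rangle$, whence $h=0$. Thus $P\in\cP_0^{Q,\kappa}$.

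(ii) Choose $g$ and $h$ such that $\langle\varepsilon,g\rangle$ and $\langle\xi,h\rangle$ have unit variances and correlation $r>1-\kappa$ under $Q$. Let $f(Z)$ be a fixed Borel version of $\E_Q(\langle X,g\rangle-\langle Y,h\rangle\cond Z)$, and let $T_1,\ldots,T_n$ be the observed values of
\[
T:=\langle X,g\rangle-\langle Y,h\rangle-f(Z).
\]
Fix $\tau$ with $2(1-r)<\tau<2\kappa$, and reject when $\sum_iT_i^2\le n\tau$. Under $Q$ we have $T\sim\mathcal N(0,2(1-r))$, so the power tends to $1$. Under any $P\in\cP_0^{Q,\kappa}$, the variable $T$ is conditionally Gaussian given $Z$, with variance $2\kappa$. Given the observed values of $Z$, the statistic $\sum_iT_i^2/(2\kappa)$ is thus noncentral $\chi^2_n$, and so stochastically at least as large as a central $\chi^2_n$. The size is at most $\mathbb P\{\chi_n^2\le n\tau/(2\kappa)\}$, which tends to $0$. \qed

\subsection{Proof of Corollary~\ref{cor:flm}}
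Let $\Sigma:=\Cov_Q(Y\cond X,Z)$. By (F1), $\E_Q(\xi\cond X,Z)$ has covariance $C_Y-\Sigma$; in particular $C_Y$ is positive definite. As $d_Y<\infty$, we have $\Sigma\succeq cC_Y$ for some $c\in(0,1]$. Since $\varepsilon$ is a function of $(X,Z)$, we may replace $\xi$ by $\E_Q(\xi\cond X,Z)$ in the covariance that defines $\rho$. The Cauchy--Schwarz inequality then gives $\rho\le\sqrt{1-c}<1$.

By Theorem~\ref{thm:noise}(i), it suffices to approximate each $P\in\cP_0^{Q,1-\rho}$ in total variation by laws of the stated form. Under $P$ we have $Y=\E_P(Y\cond Z)+e$, where $e$ is independent of $(X,Z)$ with positive definite covariance $(1-\rho)C_Y$. By (F1), $\E_P(Y\cond Z)$ is the $L^2$ limit of a sequence $\mu_l+B_lZ$ with $B_l$ bounded. Let $P_l$ be the law of $(X,\mu_l+B_lZ+e,Z)$. Its covariance operator is injective, because those of $(X,Z)$ and $e$ are, so $P_l\in\cP_0^{Q,1-\rho}$.

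The laws $P_l$ and $P$ agree on $(X,Z)$. Given $(X,Z)$, both make $Y$ Gaussian with the same non-singular covariance, and the difference of the conditional means tends to $0$ in $L^2$. Hence $\dTV(P_l,P)\to0$, and $\E_{P_l}\psi_n\to\E_P\psi_n$ by (F3). \qed

\end{document}
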